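\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\numberwithin{equation}{section}

\title[Vanishing for $F$-pure threefolds in low characteristics]{Grauert--Riemenschneider vanishing for $F$-pure threefolds in low characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Div}{div}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
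\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

\keywords{Grauert--Riemenschneider vanishing; $F$-pure singularities; threefolds; wild ramification}
\subjclass[2020]{14F17, 13A35, 14B05, 14J30}

\begin{document}

\begin{abstract}
We prove that Grauert--Riemenschneider vanishing holds for normal $F$-pure threefolds over a perfect field of characteristic $p>2$. This settles the remaining cases $p=3$ and $p=5$, and the bound is optimal.
We also show that an $F$-pure klt threefold singularity is Cohen--Macaulay unless $p=2$ and it is the quotient of a Gorenstein canonical singularity by an involution.
\end{abstract}

\maketitle

\section{Introduction}

A variety $X$ is said to satisfy \textit{Grauert--Riemenschneider vanishing} (GR vanishing, for short) if $R^if_*\omega_Y=0$ for every resolution $f\colon Y\to X$ and every $i>0$.
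This always holds in characteristic zero, whereas there are three-dimensional counterexamples in every positive characteristic.
It is therefore natural to ask which assumptions on the singularities restore it.

For klt threefolds, GR vanishing holds when $p>5$ (\cite{HW19}, \cite{ABL}, \cite{BK}), and fails when $p=2$, $3$, and $5$ (\cite{CT}, \cite{Ber}, \cite{ABL}).
Baudin--Kawakami--R\"osler \cite{BKR} proved it in all characteristics for Cohen--Macaulay threefolds of klt type, and hence for strongly $F$-regular threefolds.
A much larger class is formed by the \textit{$F$-pure} varieties, that is, those for which the Frobenius map $\sO_X\to F_*\sO_X$ splits locally.
They need not be klt or Cohen--Macaulay.
For this class, Kawakami obtained the following result.

\begin{thm}[\textup{\cite[Theorem A]{Kaw26}}]\label{thm:known}
A normal $F$-pure threefold over a perfect field of characteristic $p>5$ satisfies GR vanishing.
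\end{thm}

In characteristic two, Totaro's terminal threefold $\mathbb{G}_m^3/\{\pm1\}$ \cite{Tot} is $F$-pure and violates GR vanishing (see Example \ref{eg:Totaro}).
This leaves the characteristics three and five.
In both of them, Baudin--Bernasconi--Kawakami \cite{BBK} found terminal threefolds for which even the Frobenius-stable part of $R^1f_*\omega_Y$ is non-zero.
Our main theorem shows that, nevertheless, no counterexample is $F$-pure.

\begin{theo}\label{Introthm:GR}
Let $X$ be a normal $F$-pure threefold over a perfect field of characteristic $p>2$, and let $f\colon Y\to X$ be a resolution.
Then
\[
R^if_*\omega_Y=0
\]
for all $i>0$.
\end{theo}

\begin{rem}\,
\begin{enumerate}
\item Thus GR vanishing holds for all normal $F$-pure threefolds of characteristic $p$ if and only if $p\neq2$. We do not assume that $K_X$ is $\Q$-Cartier or that the singularities are isolated.
\item When $p=2$, we compute the failure: the length of $R^1f_*\omega_Y$ is the number of non-Cohen--Macaulay points on a suitable dlt modification (Remark \ref{rem:length}).
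\end{enumerate}
\end{rem}

Theorem \ref{Introthm:GR} rests on the next result, which describes the $F$-pure klt threefold singularities that are not Cohen--Macaulay.

\begin{theo}\label{Introthm:CM}
Let $X$ be an $F$-pure threefold of klt type over an algebraically closed field $k$ of characteristic $p>0$, and let $f\colon Y\to X$ be a resolution.
Then $R^if_*\sO_Y=0$ for all $i>0$.
If $X$ is not Cohen--Macaulay at a closed point $x$, then the following hold:
\begin{enumerate}
\item[\textup{(1)}] $p=2$, the divisor $K_X$ is Cartier at $x$, and $\dim_kH^2_x(X,\sO_X)=1$.
\item[\textup{(2)}] The henselization of $X$ at $x$ is the quotient of a Gorenstein canonical $F$-pure singularity by an involution acting freely outside the closed point.
\end{enumerate}
In particular, if $p>2$, then $X$ is Cohen--Macaulay and has rational singularities.
\end{theo}

Finally, we give an application to Steenbrink vanishing.
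In positive characteristic, vanishing theorems of this type were proved by Kawakami for $F$-pure surface pairs \cite{Kaw24}, for strongly $F$-regular threefolds \cite{Kaw25}, and for $F$-pure threefolds with $p>5$ \cite{Kaw26}.

\begin{theo}\label{Introthm:Steenbrink}
Let $X$ be a normal $F$-pure threefold over a perfect field of characteristic $p>0$.
Let $f\colon Y\to X$ be a resolution and $D$ a reduced simple normal crossing divisor on $Y$ containing all the $f$-exceptional prime divisors.
Then
\[
R^jf_*\Omega^i_Y(\log D)(-D)=0
\]
for all $i+j>3$, unless $p=2$ and $(i,j)=(3,1)$.
\end{theo}

We outline the proof of Theorem \ref{Introthm:CM}.
Let $U$ be the punctured spectrum of the henselization at $x$.
By $F$-purity and Artin--Schreier theory, $X$ is Cohen--Macaulay at $x$ if and only if $H^1(U,\F_p)=0$.
We use the klt condition to show that $U$ has no $\Z_p$-covers (Proposition \ref{prop:no Zp}), and this gives
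\[
\dim H^1(U,\F_p)\leq\dim H^2(U,\F_p).
\]
On the other hand, $F$-purity implies that the right-hand side is at most one, and that it is zero unless $K_X$ is Cartier at $x$ (Proposition \ref{prop:top}).
When $K_X$ is Cartier, local duality makes the cup product on $H^1(U,\sO_U)$ non-degenerate (Lemma \ref{lem:cup}).
Hence a non-Cohen--Macaulay point carries a class of degree one with non-zero square, which is possible only for $p=2$.
This is parallel to the fact that $\Z/2\Z$ is the only finite Demushkin group (see \cite[Chapter I, \S4.5]{Serre}).

To deduce Theorem \ref{Introthm:GR}, we apply Theorem \ref{Introthm:CM} to a dlt modification of $X$.
The existence of such modifications, due to Hacon--Witaszek \cite{HW22} and Koll\'ar \cite{Kol21} in low characteristics, is all that we need from the minimal model program.

\section{Preliminaries}

\subsection{Notation and terminology}
Unless stated otherwise, $k$ is an algebraically closed field of characteristic $p>0$.
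\begin{enumerate}
\item Varieties are integral, separated, and of finite type over $k$. A \textit{resolution} is a projective birational morphism from a smooth variety. We abbreviate simple normal crossing to \textit{snc}.
\item We follow \cite[Definition 2.8]{Kol13} for \textit{canonical, klt, plt, dlt}, and \textit{lc} pairs. Boundaries are effective $\Q$-divisors. An \textit{lc place} is a prime divisor over $X$ of log discrepancy zero.
\item A normal variety is \textit{of klt type} if it is covered by open subsets $W$ carrying a boundary $\Delta_W$ such that $(W,\Delta_W)$ is klt.
\item We write $F$ for the absolute Frobenius morphism and for its action on cohomology, and $\Tr\colon F_*\omega_X\to\omega_X$ for its trace map. If $F$ acts on $M$, then we set $M^F\coloneqq\Ker(F-1\colon M\to M)$.
\item Cohomology with coefficients in $\F_p$ or $\Q_p/\Z_p$ is \'etale cohomology.
\end{enumerate}

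\subsection{\texorpdfstring{$F$}{F}-pure singularities}
Let $X$ be a normal variety and $\phi\colon F_*\sO_X\to\sO_X$ a splitting of the Frobenius map.
By duality on the smooth locus, $\phi$ corresponds to a section $s\in H^0(X,\sO_X((1-p)K_X))$.
We set
\[
\Delta_\phi\coloneqq\frac{1}{p-1}\Div(s).
\]
Then $(p-1)(K_X+\Delta_\phi)\sim0$, and $(X,\Delta_\phi)$ is lc by \cite[Theorem 3.3]{HaW}.

\begin{lem}\label{lem:Phi}
For $q=p^e$, the $\sO_X$-linear map
\[
\Phi_e\colon\omega_X\to F^e_*\omega_X,\qquad\eta\mapsto\eta^qs^{(q-1)/(p-1)}
\]
satisfies $\Tr^e\circ\Phi_e=\mathrm{id}$.
Its image is contained in $F^e_*\sO_X(K_X-(q-1)\Delta_\phi)$.
\end{lem}
\begin{proof}
All the sheaves are reflexive, so we may assume that $X$ is smooth.
Tensoring $\sO_X\to F_*\sO_X\xrightarrow{\phi}\sO_X$ with $\omega_X$, we factor the identity as $\omega_X\to F_*\omega_X^{\otimes p}\to\omega_X$.
The first map is $\eta\mapsto\eta^p$.
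The second one is multiplication by $s$ followed by $\Tr$, by the definition of $s$.
This proves the first assertion for $e=1$, and $\Phi_e$ is the $e$-th iterate of $\Phi_1$.
The second assertion holds since $\Div(s^{(q-1)/(p-1)})=(q-1)\Delta_\phi$.
\end{proof}

\begin{rem}\label{rem:semilinear}
Let $M$ be a finite-dimensional $k$-vector space with an injective $p$-linear endomorphism $F$.
Since $k$ is algebraically closed, $F$ is bijective, $F-1$ is surjective, and $M=M^F\otimes_{\F_p}k$.
\end{rem}

\subsection{Resolutions and dlt modifications}
Let $X$ be a normal quasi-projective threefold.
Resolutions and log resolutions of $X$ exist by \cite{CP}.
For a projective birational morphism $g\colon Y'\to Y$ of smooth varieties, we have $Rg_*\sO_{Y'}=\sO_Y$ and $Rg_*\omega_{Y'}=\omega_Y$ by \cite[Theorem 1.1]{CR}.
Therefore, the sheaves $R^if_*\sO_Y$ and $R^if_*\omega_Y$, together with the actions of $F$ and $\Tr$, do not depend on the resolution $f\colon Y\to X$.

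Let $x\in X$ be a closed point, $E_x\coloneqq f^{-1}(x)_{\mathrm{red}}$, and $I$ the injective hull of the residue field of $\sO_{X,x}$.
For a locally free sheaf $\mathcal{G}$ on $Y$, Grothendieck duality and local duality give
\begin{equation}\label{eq:duality}
H^i_{E_x}(Y,\mathcal{G})\cong\Hom_{\sO_{X,x}}\bigl(R^{3-i}f_*(\mathcal{G}^{\vee}\otimes\omega_Y)_x,\,I\bigr).
\end{equation}

\begin{thm}[\textup{\cite[Proposition 3.1 and Theorem 3.2]{BKR}}]\label{thm:BKR}
Let $f\colon Y\to X$ be a resolution of a normal threefold.
Then $R^2f_*\omega_Y=0$.
If $X$ is of klt type, then $R^2f_*\sO_Y=0$ and $R^1f_*\sO_Y$ has finite support.
\end{thm}

\begin{lem}\label{lem:ample exceptional}
Let $X$ be a normal quasi-projective threefold, $\Delta$ a boundary, and $x\in X$ a closed point.
Then there exist a log resolution $f\colon Y\to X$ of $(X,\Delta)$ and of the ideal $\m_x$, and an effective $f$-exceptional $\Q$-divisor $H$ such that $-H$ is $f$-ample.
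\end{lem}
\begin{proof}
By \cite[Theorem 1]{KW}, there is a resolution $Y_0\to X$ with an effective exceptional divisor $H_0$ that is anti-ample over $X$.
Take $g\colon Y\to Y_0$ such that $Y\to X$ is a log resolution as required.
Since $Y_0$ is smooth, there is an effective $g$-exceptional divisor $H_1$ that is $g$-anti-ample.
We take $H\coloneqq g^*H_0+\epsilon H_1$ for $0<\epsilon\ll1$.
\end{proof}

\begin{thm}[\textup{\cite{HW22}, \cite[Theorem 9]{Kol21}}]\label{thm:dlt}
Let $(X,\Delta)$ be a quasi-projective lc pair of dimension three.
Then there exists a projective birational morphism $\sigma\colon Z\to X$ from a normal variety, with reduced exceptional divisor $E$, such that the following hold:
\begin{enumerate}
\item[\textup{(1)}] For $\Delta_Z\coloneqq\sigma_*^{-1}\Delta+E$, the pair $(Z,\Delta_Z)$ is dlt and $K_Z+\Delta_Z=\sigma^*(K_X+\Delta)$.
\item[\textup{(2)}] There is an effective Cartier divisor $H_Z$ supported in $E$ such that $-H_Z$ is $\sigma$-ample.
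\end{enumerate}
\end{thm}

\begin{rem}
We recall how (2) arises.
One starts from $f$ and $H$ as in Lemma \ref{lem:ample exceptional}, perturbs the coefficients of $H$, and runs the minimal model program over $X$ with scaling of $-H$.
The boundary is the sum of $f_*^{-1}\Delta$ and the reduced exceptional divisor.
By \cite{Kol21}, this program exists and terminates in every characteristic, and the exceptional prime divisors stay $\Q$-Cartier.
If $H'$ is the transform of $H$ on the last model, then $K_Z+\Delta_Z-\epsilon H'$ is $\sigma$-ample for $0<\epsilon\ll1$.
The negativity lemma gives $K_Z+\Delta_Z=\sigma^*(K_X+\Delta)$, so $-H'$ is $\sigma$-ample.
Neither $X$ nor $Z$ is required to be $\Q$-factorial.
\end{rem}

\begin{lem}\label{lem:dlt is klt type}
If $(Z,\Delta)$ is a dlt pair of dimension three, then $Z$ is of klt type.
\end{lem}
\begin{proof}
We may assume that $Z$ is affine.
Take $N>0$ such that $N\Delta$ is integral.
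There are finitely many lc centers; they lie in $\lfloor\Delta\rfloor$, and $Z$ is smooth at their generic points.
Thus there is a section $g\in H^0(Z,\sO_Z(N\Delta))$ that generates $\sO_Z(N\Delta)$ at all of these points.
The rational function $g$ has a pole along every lc place.
For $0<\epsilon\ll1$, the divisor $\Delta+\epsilon\Div(g)$ is effective, and we see on a log resolution that $(Z,\Delta+\epsilon\Div(g))$ is klt.
\end{proof}

\subsection{Swan conductors}
Let $Y$ be a smooth variety, $D=\sum_jD_j$ a reduced snc divisor, and $\chi\in H^1(Y\setminus D,\Q_p/\Z_p)$.
Kato \cite{Kat89} defined the \textit{Swan conductor} $\sw_j(\chi)\in\Z_{\geq0}$ of $\chi$ along $D_j$.
We set $\Sw(\chi)\coloneqq\sum_j\sw_j(\chi)D_j$.

\begin{thm}[Kato]\label{thm:Kato}
The following hold:
\begin{enumerate}
\item[\textup{(1)}] $\sw_j(\chi)=0$ if and only if $\chi$ is unramified at the generic point of $D_j$.
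\item[\textup{(2)}] $\sw_j(p\chi)\leq\sw_j(\chi)/p$.
\item[\textup{(3)}] If $\sw_j(\chi)>0$, then $H^0\bigl(D_j,\Omega^1_Y(\log D)(\Sw(\chi))|_{D_j}\bigr)\neq0$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), see \cite[Proposition 6.1]{Kat89}.
The non-zero section in (3) is the refined Swan conductor; see \cite[Theorem 7.1]{Kat89} and \cite[(3.4.2)]{Kat94}.

Let $v$ be the valuation of $D_j$.
By \cite[Theorem 3.2]{Kat89}, we have $\sw_j(\chi)\leq m$ if and only if, over the henselization at $v$, the character $\chi$ comes from a Witt vector $a=(a_0,\ldots,a_{n-1})$ with $p^{n-1-i}v(a_i)\geq-m$ for all $i$.
Since $p=VF\equiv V$ modulo $F-1$, the character $p\chi$ comes from $(0,a_0,\ldots,a_{n-2})$.
This vector satisfies the same inequalities with $\lfloor m/p\rfloor$ in place of $m$, which proves (2).
\end{proof}

\section{Covers of klt threefold singularities}

In this section, we show that the punctured spectrum of a klt threefold singularity has no $\Z_p$-covers.
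We do not assume $F$-purity here.

\begin{conv}\label{conv:local}
Let $X$ be a normal affine threefold and $x\in X$ a closed point.
We denote by $(R,\m)$ the henselization of $\sO_{X,x}$, and set $U\coloneqq\Spec R\setminus\{\m\}$.
For a scheme $W$ over $X$, we write $W^h\coloneqq W\times_X\Spec R$.
\end{conv}

Throughout this section, we assume that $(X,\Delta)$ is klt for some $\Delta$, and fix $f\colon Y\to X$ and $H$ as in Lemma \ref{lem:ample exceptional}.
Let $E_i$ be the $f$-exceptional prime divisors, and write $H=\sum_ih_iE_i$.
We may assume that $h_i>0$ for all $i$.
The fiber $E_x$ is an snc divisor whose components are smooth projective surfaces.

\subsection{\'Etale covers of the resolution}
We use a Koll\'ar component, as Xu \cite{Xu} did in his study of local fundamental groups in characteristic zero.

\begin{lem}\label{lem:plt blow-up}
There exist a component $E_0$ of $E_x$ and a projective birational morphism $\sigma\colon Z\to X$ from a normal variety such that the following hold:
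\begin{enumerate}
\item[\textup{(1)}] The birational transform $S$ of $E_0$ is the only $\sigma$-exceptional prime divisor. It is $\Q$-Cartier, and $\sigma^{-1}(x)=S$ as sets.
\item[\textup{(2)}] $(Z,S+\sigma_*^{-1}\Delta)$ is plt.
\item[\textup{(3)}] $E_0$ is a rational surface.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a_i>0$ be the log discrepancy of $E_i$ with respect to $(X,\Delta)$, and write $\m_x\sO_Y=\sO_Y(-G)$.
Since $-G$ is $f$-nef, we may add a large multiple of $G$ to $H$ and then perturb the coefficients.
We may thus assume that $t\coloneqq\min_ia_i/h_i$ is attained by exactly one divisor $E_0$, and that $E_0\subset E_x$.

Take a sufficiently divisible $m\geq2$ and a general member $A$ of the very ample system $|-mtH|$.
Set $\Delta'\coloneqq\Delta+\frac1mf_*A$.
Since $A+mtH$ is principal, we have
\[
f^*(K_X+\Delta')=K_Y+f_*^{-1}\Delta+\frac1mA+\sum_i(1-a_i+th_i)E_i.
\]
The divisor added to $K_Y$ has snc support by Bertini's theorem.
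The coefficient of $E_0$ is one, and all the others are less than one.
Hence $(X,\Delta')$ is lc, and $E_0$ is its only lc place.

Let $\sigma\colon Z\to X$ be given by Theorem \ref{thm:dlt} for $(X,\Delta')$.
Every $\sigma$-exceptional prime divisor is an lc place, and a dlt pair that is not klt has a boundary component of coefficient one.
Thus $E_0$ appears on $Z$ as the only exceptional prime divisor $S$, and $(Z,S+\sigma_*^{-1}\Delta')$ is plt.
By Theorem \ref{thm:dlt} (2), $-S$ is $\Q$-Cartier and $\sigma$-ample.
Therefore, every curve in the connected fiber $\sigma^{-1}(x)$ lies in $S$, and (1) holds.

The divisor
\[
K_Z+S+\sigma_*^{-1}\Delta=\sigma^*(K_X+\Delta)+a_0S
\]
is $\Q$-Cartier and $\sigma$-anti-ample.
Since $\Delta\leq\Delta'$, we obtain (2).
By adjunction \cite[Lemma 4.8]{Kol13}, the normalization $S^\nu$ carries a boundary $\Gamma$ such that $(S^\nu,\Gamma)$ is klt and $-(K_{S^\nu}+\Gamma)$ is ample.
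Such a surface is rational in every characteristic (see \cite[Section 3]{Tan}), and (3) follows.
\end{proof}

\begin{prop}\label{prop:simply connected}
Every connected finite \'etale cover of $Y^h$ is trivial.
\end{prop}
\begin{proof}
Let $Y'\to Y^h$ be a connected finite \'etale cover of degree $d$.
We take $\sigma\colon Z\to X$ as in Lemma \ref{lem:plt blow-up}.
Let $X'$ and $Z'$ be the normalizations of $X^h$ and $Z^h$ in the function field of $Y'$, and let $S'\subset Z'$ be the reduced preimage of $S$.
Since $R$ is henselian, $X'$ is local.
The closed fiber of the proper birational morphism $Z'\to X'$ is $S'$, and hence $S'$ is connected.

The smooth projective rational surface $E_0$ is simply connected, so its preimage in $Y'$ consists of $d$ disjoint copies of $E_0$.
It follows that $S'$ has exactly $d$ irreducible components.
Moreover, $Z'\to Z^h$ is \'etale in codimension one, because every prime divisor on $Z$ appears on $Y$.
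Log discrepancies do not decrease under crepant pullback by a finite separable morphism \cite[2.42]{Kol13}.
Thus the pullback of $(Z,S+\sigma_*^{-1}\Delta)$ to $Z'$ is a plt pair with reduced boundary $S'$.

Suppose that $d>1$.
Then some closed point $z\in S'$ lies on two components.
The completion of $\sO_{Z',z}$ is a normal domain of dimension three, in which $S'$ is set-theoretically defined by one equation.
By Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}, the punctured spectrum of $\sO_{S',z}$ is connected.
Hence two components of $S'$ meet along a curve.
At the generic point of this curve, we obtain a two-dimensional plt pair whose reduced boundary is not regular.
This contradicts \cite[Theorem 2.31]{Kol13}.
\end{proof}

\subsection{Wildly ramified covers}
A cover of $U$ of degree $p$ may well be ramified along $E_x$.
We now show that this cannot happen in a $\Z_p$-tower.
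This fact is closely related to Baudin's Witt vector version of GR vanishing \cite{Bau}; we give a direct proof by bounding Swan conductors.

\begin{prop}\label{prop:no Zp}
We have $\bigcap_{n\geq1}p^nH^1(U,\Q_p/\Z_p)=0$.
\end{prop}
\begin{proof}
Let $\chi\in H^1(U,\Q_p/\Z_p)$.
We regard it as a character of $Y^h\setminus E_x$.
No information is lost, since $Y^h\setminus E_x\to U$ is a birational morphism of normal schemes.
The character $\chi$ is defined over an \'etale neighborhood of $x$, and passing to such a neighborhood does not change $E_x$.
Thus Theorem \ref{thm:Kato} applies with $D=E_x$.

We first show that $\Sw(\chi)$ is bounded independently of $\chi$.
For a component $E_j$ of $E_x$, set
\[
A_j\coloneqq-H|_{E_j}\quad\text{and}\quad\mathcal{V}_j\coloneqq\Omega^1_Y(\log E_x)|_{E_j}.
\]
The $\Q$-divisor $A_j$ is ample.
Since $\mathcal{V}_j$ embeds into a direct sum of line bundles, there is a constant $c>0$ such that $\mathcal{L}\cdot A_j\leq cA_j^2$ for every $j$ and every invertible subsheaf $\mathcal{L}\subset\mathcal{V}_j$.

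Suppose that $\Sw(\chi)\neq0$, and choose $j$ for which $t\coloneqq\sw_j(\chi)/h_j$ is maximal.
Then $tH-\Sw(\chi)$ is effective and does not contain $E_j$.
By Theorem \ref{thm:Kato} (3), the line bundle $\sO_Y(-\Sw(\chi))|_{E_j}$ embeds into $\mathcal{V}_j$.
Therefore,
\[
cA_j^2\geq-\Sw(\chi)|_{E_j}\cdot A_j=tA_j^2+(tH-\Sw(\chi))|_{E_j}\cdot A_j\geq tA_j^2.
\]
Hence $\Sw(\chi)\leq cH$ for all $\chi$.

Now suppose that $\chi$ is divisible by $p^n$ for every $n$.
By Theorem \ref{thm:Kato} (2), we have $\Sw(\chi)\leq cp^{-n}H$ for every $n$, and thus $\Sw(\chi)=0$.
By Theorem \ref{thm:Kato} (1) and the purity of the branch locus, the cyclic cover defined by $\chi$ extends to an \'etale cover of $Y^h$.
Proposition \ref{prop:simply connected} shows that $\chi=0$.
\end{proof}

\section{Local cohomology of \texorpdfstring{$F$}{F}-pure threefolds}

In this section, we use Convention \ref{conv:local} and assume that the Frobenius map of $X$ splits.
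In particular, $F$ acts injectively on $H^i_\m(R)$ for all $i$.
The klt condition is not needed until Subsection \ref{subsec:proof of B}.

We have $H^0(U,\sO_U)=R$ and $H^i(U,\sO_U)=H^{i+1}_\m(R)$ for $i>0$.
Since $U$ is normal of dimension two, it is Cohen--Macaulay.
Thus $H^2_\m(R)$ is a finite-dimensional $k$-vector space, and it is zero if and only if $R$ is Cohen--Macaulay.
Since $R$ is normal, $H^3_\m(\omega_R)$ is the injective hull of $k$.
By local duality, the natural map
\begin{equation}\label{eq:top duality}
H^3_\m(M)\to\Hom_R\bigl(\Hom_R(M,\omega_R),H^3_\m(\omega_R)\bigr)
\end{equation}
is an isomorphism for every finitely generated $R$-module $M$, whether or not $R$ is Cohen--Macaulay.

\subsection{Classes fixed by Frobenius}

\begin{lem}\label{lem:AS}
We have $H^1(U,\F_p)\otimes_{\F_p}k\cong H^2_\m(R)$ and $H^2(U,\F_p)\cong H^3_\m(R)^F$.
\end{lem}
\begin{proof}
The map $F-1$ is surjective on $R$ because $R$ is strictly henselian, and on $H^2_\m(R)$ by Remark \ref{rem:semilinear}.
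Thus the Artin--Schreier sequence
\[
0\to\F_p\to\sO_U\xrightarrow{F-1}\sO_U\to0
\]
gives $H^i(U,\F_p)\cong H^{i+1}_\m(R)^F$ for $i=1,2$.
We conclude by Remark \ref{rem:semilinear}.
\end{proof}

\begin{prop}\label{prop:top}
If $H^2(U,\F_p)\neq0$, then $\omega_R\cong R$ and $H^2(U,\F_p)\cong\F_p$.
\end{prop}
\begin{proof}
Let $0\neq\xi\in H^3_\m(R)^F$.
For $a\in\m$ and $e\gg0$, we have $F^e(a\xi)=a^{p^e}\xi=0$.
Since $F$ is injective, it follows that $\m\xi=0$.

For $\eta\in\omega_R$, we denote by $\eta\xi\in H^3_\m(\omega_R)$ the image of $\xi$ under the map induced by $R\to\omega_R$, $a\mapsto a\eta$.
By \eqref{eq:top duality}, we can choose $\eta$ such that $\eta\xi\neq0$.
Let $s$ and $\Phi_1$ be as in Lemma \ref{lem:Phi}, and set
\[
u\coloneqq\eta^{p-1}s\in R.
\]
Then $\Phi_1(a\eta)=a^pu\eta$ for all $a\in R$.
On local cohomology, this yields
\[
\Phi_1(\eta\xi)=u\eta F(\xi)=\eta(u\xi).
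\]
The left-hand side is non-zero since $\Phi_1$ is a split injection.
Hence $u\xi\neq0$, and $u$ is a unit.

Now, $0=\Div(u)=(p-1)\Div(\eta)+\Div(s)$ is a sum of effective divisors.
Thus $\Div(\eta)=0$, that is, $\eta$ generates $\omega_R$.
In particular, the socle of $H^3_\m(R)\cong H^3_\m(\omega_R)$ is $k\xi$.
By the first paragraph, every element of $H^3_\m(R)^F$ has the form $c\xi$ with $c\in k$, and then $c^p=c$.
The assertion now follows from Lemma \ref{lem:AS}.
\end{proof}

\subsection{The cup product}

\begin{lem}\label{lem:cup}
Suppose that $\omega_R\cong R$.
Then, for every non-zero $\beta\in H^1(U,\sO_U)$, there exists $\alpha\in H^1(U,\sO_U)$ such that $\beta\cup\alpha\neq0$ in $H^2(U,\sO_U)$.
\end{lem}
\begin{proof}
Let
\[
0\to\sO_U\to\mathcal{E}\to\sO_U\to0
\]
be the extension with class $\beta$.
Its connecting map $H^1(U,\sO_U)\to H^2(U,\sO_U)$ is the cup product with $\beta$, up to sign.
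Suppose that this map is zero.
Then $H^2(U,\sO_U)\to H^2(U,\mathcal{E})$ is injective.

The module $M\coloneqq H^0(U,\mathcal{E})$ is an extension of an ideal of $R$ by $R$, so it is finitely generated.
We have shown that the inclusion $R\to M$ induces an injection $H^3_\m(R)\to H^3_\m(M)$.
By \eqref{eq:top duality} and $\omega_R\cong R$, the restriction map $\Hom_R(M,R)\to\Hom_R(R,R)$ is surjective.
Hence $R\to M$ has a retraction.
Restricting it to $U$, we obtain $\beta=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Introthm:CM}}\label{subsec:proof of B}

\begin{proof}[Proof of Theorem \ref{Introthm:CM}]
We fix a closed point $x\in X$.
Shrinking $X$, we may assume that it is affine, that its Frobenius map splits, and that $(X,\Delta)$ is klt for some $\Delta$.
We may also assume that $f$ is as in Lemma \ref{lem:ample exceptional}.

\smallskip
\noindent\textbf{Step 1: The vanishing of $R^if_*\sO_Y$.}\,\,
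By Theorem \ref{thm:BKR}, it suffices to consider $i=1$, and $N\coloneqq(R^1f_*\sO_Y)_x$ has finite length.
In particular, $N=H^1(Y^h,\sO_{Y^h})$.
The Leray spectral sequence gives an exact sequence
\[
H^1_{E_x}(Y,\sO_Y)\to N\to H^2_\m(R)
\]
compatible with $F$.
The first term is zero by \eqref{eq:duality}, since $R^2f_*\omega_Y=0$.
Hence $F$ is injective on $N$, and $N=N^F\otimes_{\F_p}k$.
By the Artin--Schreier sequence, $N^F$ is a quotient of $H^1(Y^h,\F_p)$, which is zero by Proposition \ref{prop:simply connected}.
Thus $N=0$.

\smallskip
\noindent\textbf{Step 2: Proof of (1).}\,\,
Set $A\coloneqq H^1(U,\Q_p/\Z_p)$.
The exact sequence $0\to\F_p\to\Q_p/\Z_p\xrightarrow{p}\Q_p/\Z_p\to0$ gives
\[
A[p]\cong H^1(U,\F_p)\quad\text{and}\quad A/pA\hookrightarrow H^2(U,\F_p).
\]
By Lemma \ref{lem:AS}, the group $A[p]$ is finite.
Thus the $p$-primary torsion group $A$ is the direct sum of a finite group and finitely many copies of $\Q_p/\Z_p$.
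Proposition \ref{prop:no Zp} shows that $A$ is finite.
Consequently, $A[p]$ and $A/pA$ have the same order, and
\[
\dim_kH^2_\m(R)=\dim_{\F_p}H^1(U,\F_p)\leq\dim_{\F_p}H^2(U,\F_p).
\]

Suppose that $R$ is not Cohen--Macaulay.
Then the left-hand side is positive.
By Proposition \ref{prop:top}, we have $\omega_R\cong R$, and all three dimensions are equal to one.
Write $H^1(U,\sO_U)=k\beta$ with $\beta\in H^1(U,\F_p)$.
Lemma \ref{lem:cup} shows that $\beta\cup\beta\neq0$.
Since the cup product is graded commutative, we also have $2(\beta\cup\beta)=0$.
Therefore $p=2$.

\smallskip
\noindent\textbf{Step 3: Proof of (2).}\,\,
By Step 2, the square of $\beta$ is non-zero already in $H^2(U,\F_2)$.
This square is the Bockstein of $\beta$, so $\beta$ does not lift to $H^1(U,\Z/4\Z)$.
The maximal pro-$2$ quotient of $\pi_1(U)$ is procyclic, because $H^1(U,\F_2)\cong\F_2$.
It is therefore $\Z/2\Z$.

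Let $U'\to U$ be the connected \'etale double cover, and let $(R',\m')$ be the normalization of $R$ in $U'$.
Then $U'$ is the punctured spectrum of $R'$, and $R$ is the ring of invariants of the covering involution.
The Galois closure of a tower of two double covers has degree a power of two, and hence $H^1(U',\F_2)=0$.
The Frobenius splitting of $U$ lifts to the \'etale cover $U'$, and thus to $R'=H^0(U',\sO_{U'})$.
Applying Lemma \ref{lem:AS} to $R'$, we see that $R'$ is Cohen--Macaulay.
Moreover, $\omega_{R'}\cong R'$, and $R'$ is of klt type by \cite[2.42]{Kol13}.
Hence $R'$ is Gorenstein and canonical.
\end{proof}

\section{Local vanishing theorems}

Normality, $F$-purity, and resolutions are preserved by base change from a perfect field to its algebraic closure, and higher direct images commute with it.
Thus it is enough to prove Theorems \ref{Introthm:GR} and \ref{Introthm:Steenbrink} over an algebraically closed field.

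\subsection{Proof of Theorem \ref{Introthm:GR}}
The first half of the next proof is a Frobenius splitting argument of the kind introduced by Mehta--van der Kallen \cite{MvdK}.
As in \cite[Proposition 3.3]{Kaw24}, we factor a split injection through a twist to which Serre vanishing applies.

\begin{prop}\label{prop:descent}
Let $X$ be a normal affine threefold with a Frobenius splitting $\phi$.
Let $\sigma\colon Z\to X$ be given by Theorem \ref{thm:dlt} for $(X,\Delta_\phi)$.
Let $\rho\colon Y\to Z$ be a resolution, and set $f\coloneqq\sigma\circ\rho$.
Then the following hold:
\begin{enumerate}
\item[\textup{(1)}] $Z$ is $F$-pure and of klt type.
\item[\textup{(2)}] $\Tr\colon F_*f_*\omega_Y\to f_*\omega_Y$ is surjective.
\item[\textup{(3)}] $R^1f_*\omega_Y\cong\sigma_*R^1\rho_*\omega_Y$. For every closed point $z\in Z$, the Matlis dual of $(R^1\rho_*\omega_Y)_z$ is $H^2_z(Z,\sO_Z)$, and the dual of $\Tr$ is $F$.
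\end{enumerate}
\end{prop}
\begin{proof}
Let $s$ be the section corresponding to $\phi$.
Since $\sigma$ is crepant, the divisor of $s$, viewed as a rational section of $\sO_Z((1-p)K_Z)$, is $(p-1)\Delta_Z$.
This divisor is effective, so $\phi$ extends to a Frobenius splitting of $Z$ with associated divisor $\Delta_Z\geq E$.
Together with Lemma \ref{lem:dlt is klt type}, this proves (1).

By Serre vanishing, there is $m>0$ such that $R^i\sigma_*\omega_Z(-mH_Z)=0$ for all $i>0$.
Take $q=p^e$ such that $(q-1)E\geq mH_Z$.
By Lemma \ref{lem:Phi}, the identity of $\omega_Z$ factors as
\[
\omega_Z\xrightarrow{\Phi_e}F^e_*\bigl(\omega_Z(-mH_Z)\bigr)\hookrightarrow F^e_*\omega_Z\xrightarrow{\Tr^e}\omega_Z.
\]
Therefore,
\begin{equation}\label{eq:Z to X}
R^i\sigma_*\omega_Z=0\quad\text{for all }i>0.
\end{equation}

By (1) and Theorem \ref{Introthm:CM}, we have $R\rho_*\sO_Y=\sO_Z$.
Grothendieck duality then gives $\rho_*\omega_Y=\omega_Z$, and hence $f_*\omega_Y=\sigma_*\omega_Z$.
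Since $\Tr\colon F_*\omega_Z\to\omega_Z$ is a split surjection, (2) holds.

The first assertion of (3) follows from \eqref{eq:Z to X} and the Leray spectral sequence.
The second one follows from \eqref{eq:duality}, because $R\rho_*\sO_Y=\sO_Z$ implies $H^2_{\rho^{-1}(z)}(Y,\sO_Y)\cong H^2_z(Z,\sO_Z)$, compatibly with $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Introthm:GR}]
The assertion is local on $X$ and independent of the resolution, so we may work in the setting of Proposition \ref{prop:descent}.
By Theorem \ref{thm:BKR}, it suffices to show that $R^1f_*\omega_Y=0$.
Since $p>2$, Theorem \ref{Introthm:CM} shows that $Z$ is Cohen--Macaulay.
Thus $H^2_z(Z,\sO_Z)=0$ for every closed point $z\in Z$, and we conclude by Proposition \ref{prop:descent} (3).
\end{proof}

\begin{rem}\label{rem:length}
Suppose that $p=2$.
By Theorem \ref{Introthm:CM} (1) and Proposition \ref{prop:descent} (3), the length of $(R^1f_*\omega_Y)_x$ is the number of points of $\sigma^{-1}(x)$ at which $Z$ is not Cohen--Macaulay.
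\end{rem}

We recall why characteristic two must be excluded from Theorem \ref{Introthm:GR}.

\begin{eg}[Totaro \cite{Tot}]\label{eg:Totaro}
Let $p=2$, and let $X$ be the quotient of $\mathbb{G}_m^3$ by the inversion.
The only fixed point is the identity, and we denote its image by $x$.
Totaro proved that $X$ is terminal.
Consider the Frobenius splitting of $\mathbb{G}_m^3$ that sends a monomial $t^{m}$ to $t^{m/2}$ if $m\in2\Z^3$, and to zero otherwise.
It commutes with the inversion, so $X$ is $F$-pure.
The quotient map gives a non-zero element of $H^1(U,\F_2)$, and hence $H^2_x(X,\sO_X)\neq0$ by Lemma \ref{lem:AS}.
Since $Rf_*\sO_Y=\sO_X$ by Theorem \ref{Introthm:CM}, the duality \eqref{eq:duality} shows that $R^1f_*\omega_Y\neq0$.
\end{eg}

\subsection{Proof of Theorem \ref{Introthm:Steenbrink}}
We use the fact that the Cartier operator lowers the order of poles, following the method of \cite{Kaw22} and \cite{Kaw25}.
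Let $B^1_Y\coloneqq F_*\sO_Y/\sO_Y$ be the sheaf of exact one-forms, which is locally free.

\begin{lem}\label{lem:B1}
Let $f\colon Y\to X$ be a resolution of a normal $F$-pure threefold.
Then $H^2_{E_x}(Y,B^1_Y)=0$ for every closed point $x\in X$.
\end{lem}
\begin{proof}
We have $(B^1_Y)^\vee\otimes\omega_Y\cong B^3_Y\coloneqq\Ker(\Tr\colon F_*\omega_Y\to\omega_Y)$.
By \eqref{eq:duality}, it suffices to show that $R^1f_*B^3_Y=0$.
Consider the exact sequence
\[
F_*f_*\omega_Y\xrightarrow{\Tr}f_*\omega_Y\to R^1f_*B^3_Y\to F_*R^1f_*\omega_Y\xrightarrow{\Tr}R^1f_*\omega_Y.
\]
The two outer maps do not depend on the resolution, so we can apply Proposition \ref{prop:descent} to them locally on $X$.
The first one is surjective by (2).
By (3), the last one is dual to the action of $F$ on the finite-dimensional space $\bigoplus_zH^2_z(Z,\sO_Z)$.
This action is bijective since $Z$ is $F$-pure.
Thus $R^1f_*B^3_Y=0$.
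\end{proof}

\begin{proof}[Proof of Theorem \ref{Introthm:Steenbrink}]
The fibers of $f$ have dimension at most two, and we have $\Omega^3_Y(\log D)(-D)=\omega_Y$.
By Theorems \ref{Introthm:GR} and \ref{thm:BKR}, only the case $(i,j)=(2,2)$ remains.
The sheaf $R^2f_*\Omega^2_Y(\log D)(-D)$ has finite support.
By \eqref{eq:duality}, for each closed point $x\in X$, the space
\[
M\coloneqq H^1_{E_x}(Y,\Omega^1_Y(\log D))
\]
is finite-dimensional, and we have to show that it is zero.

Let $\iota\colon Y\setminus E_x\hookrightarrow Y$ be the inclusion.
For a torsion-free coherent sheaf $\mathcal{G}$, we have $H^1_{E_x}(Y,\mathcal{G})=H^0(Y,\iota_*\iota^*\mathcal{G}/\mathcal{G})$.
Let $G\leq D$ be the sum of the two-dimensional components of $E_x$.
An element of $M$ is then locally represented by sections of $\Omega^1_Y(\log D)(mG)$ for some $m\geq0$.
Since $M$ is finite-dimensional, there is a smallest $m$ that works for all of its elements.

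Let $Z^1\subset F_*\Omega^1_Y(\log D)$ be the subsheaf of closed forms.
The logarithmic Cartier operator \cite[Theorem 7.2]{Katz} gives an exact sequence
\[
0\to B^1_Y\to Z^1\xrightarrow{C}\Omega^1_Y(\log D)\to0.
\]
By Lemma \ref{lem:B1}, the map $C\colon H^1_{E_x}(Y,Z^1)\to M$ is surjective.
An element of $H^1_{E_x}(Y,Z^1)$ is locally represented by closed rational forms $\eta$.
These forms also represent an element of $M$, so they are sections of $\Omega^1_Y(\log D)(mG)$.

We claim that $C(\eta)$ is a section of $\Omega^1_Y(\log D)(\lfloor m/p\rfloor G)$.
This can be checked in the completion $\kappa[[t]]$ at a generic point of $G$.
There, we write
\[
\eta=\sum_{a\geq-m}t^a\eta_a,\qquad\eta_a\in\Omega^1_\kappa\oplus\kappa\,\frac{dt}{t}.
\]
Each term $t^a\eta_a$ is closed.
It is exact if $p\nmid a$, and $C(t^a\eta_a)=t^{a/p}C(\eta_a)$ if $p\mid a$.
This proves the claim.

By the minimality of $m$, we obtain $m\leq\lfloor m/p\rfloor$.
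Hence $m=0$, and $M=0$.
\end{proof}

\begin{thebibliography}{MvdK92}

\bibitem[ABL22]{ABL}
E.~Arvidsson, F.~Bernasconi, and J.~Lacini, \emph{On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. \textbf{158} (2022).

\bibitem[Bau25]{Bau}
J.~Baudin, \emph{A Grauert--Riemenschneider vanishing theorem for Witt canonical sheaves}, arXiv:2506.14647.

\bibitem[BBK23]{BBK}
J.~Baudin, F.~Bernasconi, and T.~Kawakami, \emph{The Frobenius-stable version of the Grauert--Riemenschneider vanishing theorem fails}, arXiv:2312.13456.

\bibitem[BKR25]{BKR}
J.~Baudin, T.~Kawakami, and L.~R\"osler, \emph{On Grauert--Riemenschneider vanishing for Cohen--Macaulay schemes of klt type}, arXiv:2506.21381.

\bibitem[Ber21]{Ber}
F.~Bernasconi, \emph{Kawamata--Viehweg vanishing fails for log del Pezzo surfaces in characteristic $3$}, J. Pure Appl. Algebra \textbf{225} (2021).

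\bibitem[BK23]{BK}
F.~Bernasconi and J.~Koll\'ar, \emph{Vanishing theorems for threefolds in characteristic $p>5$}, Int. Math. Res. Not. IMRN (2023).

\bibitem[CT19]{CT}
P.~Cascini and H.~Tanaka, \emph{Purely log terminal threefolds with non-normal centres in characteristic two}, Amer. J. Math. \textbf{141} (2019).

\bibitem[CR15]{CR}
A.~Chatzistamatiou and K.~R\"ulling, \emph{Vanishing of the higher direct images of the structure sheaf}, Compos. Math. \textbf{151} (2015).

\bibitem[CP08]{CP}
V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra \textbf{320} (2008) and \textbf{321} (2009).

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[HW19]{HW19}
C.~Hacon and J.~Witaszek, \emph{On the rationality of Kawamata log terminal singularities in positive characteristic}, Algebr. Geom. \textbf{6} (2019).

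\bibitem[HW22]{HW22}
C.~Hacon and J.~Witaszek, \emph{On the relative minimal model program for threefolds in low characteristics}, Peking Math. J. \textbf{5} (2022).

\bibitem[HaW02]{HaW}
N.~Hara and K.-i.~Watanabe, \emph{$F$-regular and $F$-pure rings vs. log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002).

\bibitem[Kat89]{Kat89}
K.~Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. \textbf{83}, Amer. Math. Soc., 1989.

\bibitem[Kat94]{Kat94}
K.~Kato, \emph{Class field theory, $\mathcal{D}$-modules, and ramification on higher dimensional schemes, Part I}, Amer. J. Math. \textbf{116} (1994).

\bibitem[Katz70]{Katz}
N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{39} (1970).

\bibitem[Kaw22]{Kaw22}
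T.~Kawakami, \emph{Extendability of differential forms via Cartier operators}, preprint, 2022.

\bibitem[Kaw24]{Kaw24}
T.~Kawakami, \emph{Steenbrink-type vanishing for surfaces in positive characteristic}, preprint, 2024.

\bibitem[Kaw25]{Kaw25}
T.~Kawakami, \emph{On Steenbrink vanishing for rational singularities in positive characteristic}, preprint, 2025.

\bibitem[Kaw26]{Kaw26}
T.~Kawakami, \emph{Local vanishing for $F$-pure threefolds}, arXiv:2604.14760.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[Kol21]{Kol21}
J.~Koll\'ar, \emph{Relative MMP without $\Q$-factoriality}, Electron. Res. Arch. \textbf{29} (2021).

\bibitem[KW21]{KW}
J.~Koll\'ar and J.~Witaszek, \emph{Resolution and alteration with ample exceptional divisor}, arXiv:2102.03162.

\bibitem[MvdK92]{MvdK}
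V.~B.~Mehta and W.~van der Kallen, \emph{On a Grauert--Riemenschneider vanishing theorem for Frobenius split varieties in characteristic $p$}, Invent. Math. \textbf{108} (1992).

\bibitem[Ser97]{Serre}
J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Tan15]{Tan}
H.~Tanaka, \emph{The X-method for klt surfaces in positive characteristic}, J. Algebraic Geom. \textbf{24} (2015).

\bibitem[Tot24]{Tot}
B.~Totaro, \emph{Terminal $3$-folds that are not Cohen--Macaulay}, arXiv:2407.02608.

\bibitem[Xu14]{Xu}
C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014).

\end{thebibliography}

\end{document}
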